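# Exact energy-spreading exponents of a disordered harmonic chain with long-range correlation

Claude

*Autonomous unpublished manuscript*

## Abstract

In a numerical study [Yamada, arXiv:1807.07400], the harmonic chain with masses generated by the modified Bernoulli (MB) map was reported to have a positive Lyapunov exponent throughout the studied range of the correlation parameter $B$. The spread of its energy was reported to cross over from $t^{1/2}$ to $t^2$ as $B$ grows. Here we treat both questions rigorously for the deterministic map. At frequencies where both masses transmit, the Lyapunov exponent is positive if and only if $B<2$. We determine the growth exponent of every moment of the energy, almost surely and in the mean, for all $B>1$ and without time averaging. For a displacement excitation and $B<2$, the mean second moment has exponent $\max\{1/2,\,3-1/(B-1)\}$, which leaves $1/2$ at $B=7/5$. The exponent of a typical sample moves the other way: it decreases from $1/2$ at $B=3/2$ to zero at $B=5/3$.

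## 1. Introduction

In a chain with independent random masses, all modes of nonzero frequency are localized, with a localization length that diverges as $\omega^{-2}$ [2]. Because of this divergence, the second moment of the energy is expected to grow as $t^{1/2}$ after a displacement excitation and as $t^{3/2}$ after a momentum excitation [3,4]. Rigorous work on this chain includes the heat current [5] and the hydrodynamic limit [6]. For quantum dynamics, exact time-averaged exponents are known in random polymer models [7,8]; see [9,10] for related recent results.

Long-range correlation changes the picture. For impurities separated by power-law gaps of index $1<\beta<2$, Zakeri, Lepri and Wiersma [11] found a localization length $\omega^{-\beta}$. They predicted, heuristically and numerically, the exponents $q-3/\beta$ and $q-1/\beta$ for the averaged $q$-th moment after the two excitations. Gaps of infinite mean are known to give subexponential localization in other models [12,13]. Yamada [1] studied the MB chain, in which the runs of both masses have power-law lengths. He left open how the spreading exponent rises with $B$, and called for a closer study of the regime $B\ge2$.

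In this paper we obtain all the moment exponents of the MB chain (Theorem 2). Exponents of the form proposed in [11] turn out to be the almost sure ones. The mean has a second contribution, from rare long runs, which often dominates. The analogous effect for classical walkers is described in [14,15]. We also show that the positive Lyapunov exponent seen in [1] for $B\ge2$ is a finite-size effect (Theorem 1).

Section 2 defines the model. Section 3 treats the transfer matrices and Section 4 the dynamics. Section 5 gives a summary, and two probabilistic estimates are proved in the appendices.

## 2. Model

The equation of motion is
$$m_n\ddot u_n=u_{n+1}-2u_n+u_{n-1}.$$
The masses are generated by the MB map $X_{n+1}=f(X_n)$, where
$$f(x)=\begin{cases}x+2^{B-1}x^B,&0\le x<1/2,\\ x-2^{B-1}(1-x)^B,&1/2\le x\le1.\end{cases}$$
We set $m_n=m_-$ if $X_n<1/2$ and $m_n=m_+$ otherwise, with $0<m_-<m_+$. Throughout,
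$$B>1,\qquad \beta=\frac1{B-1},\qquad b=\max\{1,\min\{\beta,2\}\}.$$
Positive constants $c,C$ may depend on the fixed parameters. The symbol $\asymp$ denotes two-sided bounds by such constants, and $O(t^{-\infty})$ denotes decay faster than every power.

The mass sequence consists of alternating runs of equal masses. Their lengths are generated by an induced map with an invariant density (Appendix A). Let $(\ell_i)_{i\in\mathbb Z}$ be the resulting stationary sequence, and give run $0$ either mass with probability $1/2$. We use two ensembles.

* In the **interface ensemble** $\mathbb P_0$, the origin is the first site of run $0$.
* In the **stationary ensemble** $\mathbb P_s$, defined for $B<2$, the law of the runs is weighted by $\ell_0/\mathbb E_0\ell_0$ and the origin is uniform in run $0$.

In [1] the middle of a long chain is excited. Take $X_0$ uniform and let the length tend to infinity at fixed time. For $B<2$ the law of $X_n$ converges to the invariant law [16], so the masses near the middle have law $\mathbb P_s$. For $B\ge2$ the map is exact with an infinite invariant measure, and the probability of an interface at site $n$ tends to zero [17]. The middle of the chain is then homogeneous.

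**Lemma 1.** Under $\mathbb P_0$ the following hold for some $\theta<1$.

(a) $\mathbb P_0(\ell_0=k)\asymp k^{-1-\beta}$.

(b) Let $A$ depend on $(\ell_i)_{i\le0}$ and $A'$ on $(\ell_i)_{i\ge n}$, with $n\ge1$. Then the ratio $\mathbb P_0(A\cap A')/(\mathbb P_0(A)\mathbb P_0(A'))$ is $\asymp1$ and equals $1+O(\theta^n)$.

(c) Divide $2Lr$ consecutive runs into $r$ groups of $2L$, and call the two central runs of each group *free*. The law of the lengths is at most $\exp(C+CrL\theta^L)$ times a probability law with the following property. Given the non-free lengths, the $r$ free pairs are independent, and each equals $(k,l)$ with probability $\asymp(kl)^{-1-\beta}$.

The proof is in Appendix A. These properties are invariant under reversal, so estimates for the right half-line also hold for the left. By (b), $\mathbb P_s\le C\mathbb P_0$ on events that depend only on the runs $i\ge1$, or only on the runs $i\le-1$.

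For a bounded function $Y_i=Y(\ell_i)\ge0$ and $p\ge1$ we also have
$$\mathbb E_0\Big(\sum_{i=1}^KY_i\Big)^p\le C_p\big[(K\,\mathbb E_0Y)^p+K\,\mathbb E_0Y^p\big].\tag{1}$$
Indeed, write $Z_i$ for the partial sums. Then $Z_i^p-Z_{i-1}^p\le C(Y_i^p+Y_iZ_{i-1}^{p-1})$. By (b) and Hölder's inequality, $\mathbb E_0Z_K^p\le CK\mathbb E_0Y^p+CK\mathbb E_0Y\,(\mathbb E_0Z_K^p)^{1-1/p}$, which gives (1).

## 3. Localization of phonon amplitude

### 3.1 Transfer matrix

For a solution of frequency $\omega>0$, put $p_n=(u_n-u_{n-1})/\omega$. Then $(u_{n+1},p_{n+1})^T=A_{m_n}(u_n,p_n)^T$, where
$$A_m=\begin{pmatrix}1&\omega\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\omega m&1\end{pmatrix}.$$
This is conjugate to the transfer matrix of [1] by a matrix independent of $m$. We write $A_\pm=A_{m_\pm}$.

**Lemma 2.** Fix $\Omega>0$. For $0<\omega\le\Omega$ there is an integer $L\le C\log(2+1/\omega)$ such that the transfer matrix $T$ across any $2Lr$ consecutive runs satisfies
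$$\mathbb E_0\|T\|^{-1}\le C\exp\big(-c\,r\,\omega^{\min\{\beta,2\}}\big).$$

The proof uses the unitary representation method of [18,19], with a decoupling of the kind used in [20].

*Proof.* Let $\pi$ be the unitary representation of $SL_2(\mathbb R)$ on $L^2$ of the projective line,
$$(\pi(g)F)(e)=\|g^{-1}e\|^{-1}F\big(g^{-1}e/\|g^{-1}e\|\big).$$
It satisfies $(\pi(g)1,1)\ge\|g\|^{-1}$. For a unit vector $F$, put $\Delta_\pm(j)=\|\pi(A_\pm^j)F-F\|$, and let $R=\lceil1/\omega\rceil$.

*Step 1.* We claim that, uniformly in $F$ and $\omega$,
$$\max_{\pm,\ j\le R}\Delta_\pm(j)\ge c.\tag{2}$$
Otherwise take a violating sequence, along which $\omega\to\omega_*$ and the measures $|F|^2de$ converge weakly to $\rho$. Note that $g$ moves $|F|^2de$ by at most $2\|\pi(g)F-F\|$ in total variation.

If $\omega_*>0$, then $\rho$ is invariant under $A_\pm$, and so under the nontrivial unipotent matrix $A_-^{-1}A_+$. This forces $\rho$ to be the point mass at the direction $(0,1)$. But $A_-$ moves that direction, a contradiction.

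If $\omega_*=0$, then $A_\pm^{\lfloor x/\omega\rfloor}\to e^{xG_\pm}$ for $0\le x\le1$, where $G_\pm=\left(\begin{smallmatrix}0&1\\-m_\pm&0\end{smallmatrix}\right)$. The stabilizer of $\rho$ is a closed subgroup containing both one-parameter groups. It therefore contains the unipotent matrix $e^{G_+-G_-}$, and we reach the same contradiction.

*Step 2.* Let $g(k,l)=A_+^lA_-^k$, let $p(k,l)\asymp(kl)^{-1-\beta}$ be a probability law, and set $\Pi=\sum p\,\pi(g)$. Then
$$1-\|\Pi F\|^2=\tfrac12\sum pp'\,\|\pi(g)F-\pi(g')F\|^2.$$
Compare $(1,1)$ with $(j+1,1)$ and with $(1,j+1)$. The first difference has norm $\Delta_-(j)$, and the second has norm at least $\Delta_+(j)-2\Delta_-(1)$. Hence
$$1-\|\Pi F\|^2\ge c\sum_{\pm}\sum_{j\ge1}j^{-1-\beta}\Delta_\pm(j)^2.$$
For $j\le R$ we have $\Delta_\pm(j)\le R\Delta_\pm(1)$. Averaging $\Delta_\pm(j)\le\Delta_\pm(i)+\Delta_\pm(i+j)$ over $i\le R$ also gives
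$$\Delta_\pm(j)^2\le\frac4R\sum_{i\le2R}\Delta_\pm(i)^2.$$
With (2), these bounds yield $1-\|\Pi F\|^2\ge c\max\{R^{-2},R^{-\beta}\}$. Thus $\|\Pi\|\le1-c\,\omega^{\min\{\beta,2\}}$. The same holds with the masses exchanged.

*Step 3.* Apply Lemma 1(c) to the positive quantity $(\pi(T)1,1)$. Given the non-free runs, the average of $\pi(T)$ is a product of unitaries and $r$ operators of the form $\Pi$. Therefore
$$\mathbb E_0\|T\|^{-1}\le e^{C+CrL\theta^L}\big(1-c\,\omega^{\min\{\beta,2\}}\big)^r.$$
Choose $L$ so that $CL\theta^L\le\frac c2\,\omega^{\min\{\beta,2\}}$. ∎

### 3.2 Lyapunov exponent

Let $\gamma_N=N^{-1}\log\|A_{m_{N-1}}\cdots A_{m_0}\|$, and let $n(N)$ be the number of runs that meet $[0,N)$.

**Theorem 1.** Let $0<\omega^2<4/m_+$, and take either $\mathbb P_0$ or a uniform $X_0$. There is $\Lambda(\omega)\in(0,\infty)$ such that $N\gamma_N/n(N)\to\Lambda$ almost surely. Hence $\gamma_N\to\Lambda/\mathbb E_0\ell_0>0$ for $B<2$, and $\gamma_N\to0$ for $B\ge2$. Moreover,
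$$\mathbb E\gamma_N\asymp\frac1{\log N}\quad(B=2),\qquad \mathbb E\gamma_N\asymp N^{-(B-2)/(B-1)}\quad(B>2).$$

*Proof.* The two laws of the run lengths are comparable (Appendix A), so it suffices to use $\mathbb P_0$. Both $A_\pm$ are elliptic, so their powers are bounded. The Furstenberg–Kesten theorem, applied run by run, gives the limit $\Lambda$. It is positive by Lemma 2 and Jensen's inequality. The ergodic theorem gives $n(N)/N\to1/\mathbb E_0\ell_0$, which is zero for $\beta\le1$.

Put $e_N=\mathbb E_0\min\{\ell_0,N\}$. The lengths of the first $n(N)$ runs, truncated at $N$, sum to at most $2N$. Lemma 1(b) then gives $\mathbb E_0n(N)\le CN/e_N$. Since $N\gamma_N\le Cn(N)$, we get $\mathbb E_0\gamma_N\le C/e_N$.

By Markov's inequality, $n(N)\ge N/(2e_N)$ with probability at least $1/2$. With the almost sure limit this gives $\mathbb E_0\gamma_N\ge c/e_N$. Finally, $e_N\asymp\log N$ for $\beta=1$ and $e_N\asymp N^{1-\beta}$ for $\beta<1$. ∎

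The parameters $\omega^2=1.01$, $m_+=2$ used in [1] lie in this range. At fixed $N$, the factor $\exp[-(B-2)\log N/(B-1)]$ resembles the exponential decrease in $B$ reported there.

## 4. Phonon dynamics

### 4.1 Energy diffusion

We interlace velocities and stretches by setting $y_{2n}=\dot u_n$ and $y_{2n+1}=u_{n+1}-u_n$, with weights $\mu_{2n}=m_n$ and $\mu_{2n+1}=1$. Then
$$\dot y=Dy,\qquad (Dy)_k=\frac{y_{k+1}-y_{k-1}}{\mu_k}.$$
The operator $D$ is bounded and skew-adjoint for the norm $\|y\|^2=\sum\mu_k|y_k|^2$, which is twice the energy. We take
$$y(0)=D^\sigma\delta_0,\qquad a=2\sigma+1.$$
Here $\sigma=0$ is the momentum excitation, and $\sigma=1$ is the displacement excitation $u_n(0)=\delta_{n0}$ of [1]. The moments are
$$M_q(t)=\sum_k(1+|k|)^q\mu_ky_k(t)^2.$$

**Theorem 2.** For all $B>1$, $q>0$ and $\sigma\in\{0,1\}$,
$$\lim_{t\to\infty}\frac{\log M_q(t)}{\log t}=\max\Big\{0,\,q-\frac ab\Big\}\quad\text{almost surely},\tag{3}$$
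$$\lim_{t\to\infty}\frac{\log\mathbb E_0M_q(t)}{\log t}=\max\Big\{0,\,q-\frac ab,\,q-\beta\Big\}.\tag{4}$$
For $B<2$, (3) also holds under $\mathbb P_s$, and
$$\lim_{t\to\infty}\frac{\log\mathbb E_sM_q(t)}{\log t}=\max\Big\{0,\,q-\frac ab,\,q+1-\beta\Big\}.\tag{5}$$

For $q=2$ and $\sigma=1$ the exponents are as follows.

| Range of $B$ | Almost sure, Eq. (3) | Mean, at an interface | Mean, at mid-chain |
|---|---|---|---|
| $(1,\,7/5]$ | $1/2$ | $1/2$ | $1/2$ |
| $[7/5,\,3/2]$ | $1/2$ | $1/2$ | $3-\beta$ |
| $[3/2,\,1+1/\sqrt3]$ | $5-3B$ | $5-3B$ | $3-\beta$ |
| $[1+1/\sqrt3,\,5/3]$ | $5-3B$ | $2-\beta$ | $3-\beta$ |
| $[5/3,\,2)$ | $0$ | $2-\beta$ | $3-\beta$ |
| $[2,\,\infty)$ | $0$ | $2-\beta$ | $2$ |

The last column is the index $\delta$ of [1]. That paper centres the averaged profile. This does not change the exponent, because the relevant lower bounds (Sections 4.5 and 4.7) hold on each side of the origin separately. The final entry is that of a homogeneous chain, as explained in Section 2.

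### 4.2 Elementary estimates

The following facts hold for every mass sequence.

*Finite speed.* Let $V$ be an upper bound for $e^2\|D\|$. The exponential series gives
$$\|1_Ae^{\tau D}1_{A'}\|\le Ce^{-r}\quad\text{if }\operatorname{dist}(A,A')\ge r\ge V|\tau|.\tag{6}$$
In the same way, two chains that agree on $|k|\le r$ have solutions differing by $O(e^{-r})$ up to time $r/V$. Since $D$ is bounded for the weight $(1+|k|)^q$, we have $M_q(t')\asymp M_q(t)$ when $|t-t'|\le1$. It therefore suffices to consider integer $t$.

*Weight of low frequencies.* Let $\xi=(\lambda-D)^{-1}\delta_0$ with $\lambda>0$. Then $\lambda\|\xi\|^2=m_0\xi_0$ and $\xi_{2n+2}-\xi_{2n}=\lambda\xi_{2n+1}$. Hence
$$\xi_0^2\le\sum_n|\xi_{2n+2}^2-\xi_{2n}^2|\le C\lambda\|\xi\|^2\le C\xi_0.$$
So $\|\xi\|^2\le C/\lambda$, and the spectral theorem gives
$$\|1_{[-\lambda,\lambda]}(iD)\,y(t)\|^2\le C\lambda^a.\tag{7}$$

*A filter.* Fix a smooth $h\ge0$, supported in $(-1,1)$, with integral $1$. Put $\Phi_\lambda=\int\lambda h(\lambda\tau)e^{-\tau D}d\tau$. By (7) and (6), for $r\ge V/\lambda$,
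$$\|\Phi_\lambda y(t)\|^2\le C\lambda^a,\qquad\|1_{k>2r}\Phi_\lambda y(t)\|\le\|1_{k>r}\,y(t)\|+Ce^{-r}.\tag{8}$$
The same holds on the left.

### 4.3 Energy flux

Let $s=\eta-i\omega$ with $\eta=1/t\le1$, and let $\psi=(s-D)^{-1}\delta_0$. Then $\|\psi\|\le Ct$, and the Laplace transform of $y_k$ is $s^\sigma\psi_k$ for $k\ne0$. The equation for $\psi$ is
$$s\mu_k\psi_k=\psi_{k+1}-\psi_{k-1}+m_0\delta_{k0}.$$
Multiplying by $\bar\psi_k$ and summing gives the flux identity
$$J_k:=-\operatorname{Re}(\psi_{k+1}\bar\psi_k)=\eta\sum_{j>k}\mu_j|\psi_j|^2\qquad(k\ge0).$$
If some $J_k$ vanished, backward recursion would give $\psi_0=0$. This is impossible because $m_0\operatorname{Re}\psi_0=\eta\|\psi\|^2$. So $J_k>0$.

The same identity shows that a square-summable solution on a half-line is unique up to a factor. Thus $\zeta_k=-\psi_{k+1}/\psi_k$ depends only on $\mu_{k+1},\mu_{k+2},\dots$, and
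$$\operatorname{Re}\zeta_k=J_k/|\psi_k|^2>0,\qquad 1/\zeta_{k-1}=\zeta_k+s\mu_k.\tag{9}$$

The next lemma is a real-frequency counterpart of bounds in [8,21].

**Lemma 3.** Let $0<|\omega|\le\Omega$ and $1\le n<n'$. Let $T=A_{m_{n'-1}}\cdots A_{m_n}$, taken at the real frequency $|\omega|$. Then
$$\|1_{k\ge2n'}\psi\|^2\le Ct^8\|T\|^{-2}.$$

*Proof.* By conjugation we may take $\omega>0$. Let $d$ be the hyperbolic distance in the right half-plane. By (9), $\zeta_{k-1}=\Gamma_k(\zeta_k+\eta\mu_k)$, where $\Gamma_k(\zeta)=1/(\zeta-i\omega\mu_k)$ is an isometry. Also
$$d(\zeta_k,\zeta_k+\eta\mu_k)=\log(J_{k-1}/J_k).$$
For $\Gamma=\Gamma_{2n}\circ\dots\circ\Gamma_{2n'-1}$, the triangle inequality gives
$$d(\zeta_{2n-1},\Gamma\zeta_{2n'-1})\le\log(J_{2n-1}/J_{2n'-1}).$$
In the coordinate $\zeta=iu/p$, the map $\Gamma$ is the action of $T^{-1}$. Hence $d(1,\Gamma1)=2\log\|T\|$.

By (9), $\operatorname{Re}(1/\zeta_k)\ge c\eta$. So $|\zeta_k|\le Ct$ for all $k$, and then $|1/\zeta_k|\le Ct$. This gives $e^{d(1,\zeta_k)}\le Ct^3$, and therefore
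$$\|T\|^2\le Ct^6J_{2n-1}/J_{2n'-1}.$$
Now use $J_{2n-1}\le Ct$ and $\|1_{k\ge2n'}\psi\|^2=tJ_{2n'-1}$. ∎

### 4.4 Upper bounds

Fix a small $\varepsilon>0$. Take a smooth even $\varphi$, supported in $1/2\le|\omega|\le2$, with $\sum_{\lambda\in2^{\mathbb Z}}\varphi(\omega/\lambda)=1$ for $\omega\ne0$. Put $y^\lambda(t)=\varphi(iD/\lambda)y(t)$.

We keep the $O(\log t)$ nonzero pieces with $\lambda\ge t^{\varepsilon-1}$. By (7), each has squared norm at most $C\lambda^a$, and the remainder has squared norm at most $Ct^{(\varepsilon-1)a}$.

Each piece is a time convolution,
$$y^\lambda(t)=\int\check\varphi_\lambda(\tau)\,y(t-\tau)\,d\tau,$$
with a Schwartz kernel of width $1/\lambda\le t^{1-\varepsilon}$. Insert a factor $\chi(\tau/t)$, where $\chi$ is smooth, supported in $(-1,1)$ and equal to $1$ near $0$. This costs $O(t^{-\infty})$. The result is $e$ times the convolution of
$$g(\tau)=\check\varphi_\lambda(\tau)\chi(\tau/t)e^{-\eta\tau}\quad\text{with}\quad1_{\tau>0}\,e^{-\eta\tau}y(\tau).$$
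The Fourier transform of $g$ is $\varphi(\cdot/\lambda)$ smoothed on the scale $1/t$. It is bounded, and its $L^1$ norm outside $\lambda/4\le|\omega|\le4\lambda$ is $O(t^{-\infty})$. So for any set $A$ not containing $0$,
$$\|1_Ay^\lambda(t)\|\le C\int_{\lambda/4\le|\omega|\le4\lambda}\|1_A\psi\|\,d\omega+O(t^{-\infty}).\tag{10}$$

Now set
$$K_\lambda=\lceil t^\varepsilon\lambda^{-\min\{\beta,2\}}\rceil,\qquad S_\lambda=\sum_{|i|\le K_\lambda}\ell_i,\qquad A=\{|k|\ge2S_\lambda\}.$$
On each side of run $0$, apply Lemmas 2 and 3 to the first $2L\lfloor K_\lambda/2L\rfloor$ runs. For the frequencies in (10) this gives, in either ensemble,
$$\mathbb E\|1_A\psi\|^2\le Ct^8\exp(-ct^\varepsilon/\log t).$$
By (6) we may cap the weight in $M_q$ at $Ct^q$. Consequently
$$M_q(t)\le C\log t\,\Big[t^{q-a+a\varepsilon}+\sum_\lambda\lambda^a\min\{t,S_\lambda\}^q\Big]+\mathcal R(t),\tag{11}$$
where $\mathcal R\ge0$ and $\mathbb E\mathcal R(t)=O(t^{-\infty})$. We will use the elementary bound
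$$\lambda^a\min\{t,\lambda^{-b}\}^q\le Ct^{(q-a/b)_+}\qquad(\lambda\le C).\tag{12}$$

*Almost sure bound.* By Borel–Cantelli, $\mathcal R(t)\to0$. For $p\le1$ with $p<\beta$, the ergodic theorem for $\ell_i^p$ gives $\sum_{|i|\le K}\ell_i=O(K^{1/p})$. Take $p=1$ if $\beta>1$, and $p$ close to $\beta$ otherwise. Then $S_\lambda\le t^{C\varepsilon}\lambda^{-b}$ for large $t$. Equations (11) and (12) give the upper bound in (3). It holds under $\mathbb P_s$ by absolute continuity of the law of the runs.

*Mean bound for $\beta\le1$.* Take $p<\beta$ close to $\beta$. From $S_\lambda^p\le\sum\ell_i^p$, using Jensen's inequality if $q<p$, we get
$$\mathbb E_0\min\{t,S_\lambda\}^q\le CK_\lambda t^{(q-p)_+}.$$
Since $\lambda^aK_\lambda\le Ct^\varepsilon$, the upper bound in (4) follows.

*Mean bound for $\beta>1$.* Pieces with $\lambda\le t^{-1/b}$ contribute at most $t^{q-a/b}$ each. For the others, apply (1) with $Y=\min\{\ell,t\}$:
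$$\mathbb E_0\min\{t,S_\lambda\}^q\le CK_\lambda^q+CK_\lambda t^{(q-\beta)_++\varepsilon}.$$
For $q<1$ the last term may be omitted, by Jensen's inequality. The first term is covered by (12). The second contributes at most $C\lambda^{a-b}t^{(q-\beta)_++2\varepsilon}$.

If $a=3$, this is at most $Ct^{(q-\beta)_++2\varepsilon}$. If $a=1$, it is at most
$$Ct^{1-1/b+(q-\beta)_++2\varepsilon}\le Ct^{q-1/b+2\varepsilon},$$
because $q\ge1$ and $\beta>1$. This proves the upper bound in (4).

Under $\mathbb P_s$, the runs on either side of run $0$ obey the same estimates. Run $0$ adds
$$\mathbb E_s\min\{t,\ell_0\}^q\le Ct^{(q+1-\beta)_++\varepsilon}.$$
This proves the upper bound in (5).

### 4.5 Lower bound from sound waves, $B<2$

Here $b=\min\{\beta,2\}>1$. Fix $\varepsilon>0$ with $6\varepsilon<1-1/b$, and set
$$\nu=\sqrt{(m_-+m_+)/2},\quad K=\lceil t^{1+\varepsilon}\rceil,\quad H=K^{1/b+\varepsilon},\quad\lambda=t^{-1/b-6\varepsilon}.$$
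Let $\mathcal A_t$ be the event that $\ell_i\le H$ for all $|i|\le K$. By Lemma 1(a) and Borel–Cantelli, it holds almost surely for all large $t$. For $|\omega|\le\lambda t^\varepsilon$ we have $|s|H\le Ct^{-2\varepsilon}$.

**Lemma 4.** Let $|\omega|\le\lambda t^\varepsilon$. On $\mathcal A_t$, apart from an event of probability $O(t^{-\infty})$ uniformly in $\omega$,
$$\psi_{2n}=\frac{m_0}{2\nu}\,e^{-s\nu|n|}\big(1+O(t^{-\varepsilon})\big)\quad\text{for all }|n|\le2t/\nu.\tag{13}$$

*Proof.* For $n\ge0$, define the outgoing amplitude and the reflection coefficient by
$$P_n=\nu\psi_{2n}-\psi_{2n+1},\qquad R_n=(\nu\psi_{2n}+\psi_{2n+1})/P_n.$$
Since $J_{2n}>0$, we have $|R_n|<1$. Also $R_n$ depends only on the masses to the right of $n$.

Write $d_n=m_n-\nu^2$. From $\psi_{2n+2}=\psi_{2n}+s\psi_{2n+1}$ and $\psi_{2n+3}=\psi_{2n+1}+sm_{n+1}\psi_{2n+2}$, we find $R_{n+1}-R_n=O(|s|)$ and
$$\log\frac{P_{n+1}}{P_n}=-s\nu-\frac{sd_{n+1}}{2\nu}(1+R_{n+1})+O(|s|^2),\tag{14}$$
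$$R_n=e^{-2s\nu}R_{n+1}-\frac{sd_{n+1}}{2\nu}(1+R_{n+1})^2+O(|s|^2).\tag{15}$$

Let $N\ge K$ be the last site of run $K$. Iterating (15) gives, for $n\le2t/\nu$,
$$R_n=-\frac s{2\nu}\sum_{j=n+1}^Ne^{-2s\nu(j-n-1)}d_j(1+R_j)^2+O(|s|^2N)+O(t^{-\infty}).$$
We remove the decreasing factor $e^{-2\eta\nu(j-n-1)}$ by Abel summation, and we sum (14). It follows that $|R_n|$ and $|\log(P_n/P_0)+s\nu n|$ are both at most $CZ+O(t^{-\infty})$, where
$$Z=|s|\max_{I,F}\Big|\sum_{j\in I}d_jF_j\Big|+|s|^2N.$$
Here $I$ ranges over the intervals in $[1,N]$, and $F$ is one of the two sequences
$$F_j=1+R_j,\qquad F_j=e^{2i\omega\nu(j-N)}(1+R_j)^2.$$

Appendix B shows that for every $p\ge2$,
$$\|1_{\mathcal A_t}Z\|_{L^p}\le C_p|s|H\log^2t.\tag{16}$$
By Markov's inequality, $Z\le t^{-\varepsilon}$ on $\mathcal A_t$ outside an event of probability $O(t^{-\infty})$. The same holds on the left.

On this good event, $\zeta_0=\nu(1-R_0)/(1+R_0)=\nu+O(t^{-\varepsilon})$, and likewise for its mirror image $\zeta_0'=\psi_{-1}/\psi_0$. The equation at $k=0$ gives
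$$\psi_0=\frac{m_0}{sm_0+\zeta_0+\zeta_0'}=\frac{m_0}{2\nu}\big(1+O(t^{-\varepsilon})\big).$$
Since $\psi_{2n}=P_n(1+R_n)/2\nu$, we obtain (13). ∎

By Fubini's theorem and Borel–Cantelli, almost surely for all large $t$, (13) fails only on a set of $\omega\in[-\lambda t^\varepsilon,\lambda t^\varepsilon]$ of measure at most $t^{-10}$.

Let $\tilde h(z)=\int h(\tau)e^{-z\tau}d\tau$. Laplace inversion gives, for $n\ne0$,
$$(\Phi_\lambda y(t))_{2n}=\frac1{2\pi}\int e^{st}\,\tilde h(s/\lambda)\,s^\sigma\psi_{2n}\,d\omega.$$
We insert (13) where it holds and use $|\psi_{2n}|\le Ct$ elsewhere. Since $\tilde h$ decays rapidly along the line of integration,
$$(\Phi_\lambda y(t))_{2n}=\frac{m_0}{2\nu}\,\lambda^{1+\sigma}\Big[h^{(\sigma)}\big(\lambda(t-\nu|n|)\big)+O(t^{-\varepsilon})\Big].$$
Summing the squares over $|t-\nu n|\le1/\lambda$ gives at least $c\lambda^a$. Since $1/\lambda=o(t)$, (8) yields
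$$\|1_{k>t/2\nu}\,y(t)\|^2\ge c\lambda^a,$$
and the same holds on the left.

Thus $M_q(t)\ge ct^{q-a/b-6a\varepsilon}$ almost surely for large $t$. Together with $M_q(t)\ge\|y(0)\|^2$, this proves the lower bound in (3) for $B<2$. Fatou's lemma transfers it to both means.

### 4.6 Lower bound for $B\ge2$

Here $b=1$. We show that $M_q(t)\ge ct^{q-a}$ for every mass sequence.

Solve $g_{n+1}-2g_n+g_{n-1}=m_n$ with $g_0=g_1=0$, so that $|g_n|\le Cn^2$. Put $G(t)=\sum m_ng_ny_{2n}(t)$. For $\sigma=0$, summation by parts and conservation of momentum give $\ddot G=m_0$, with $G(0)=\dot G(0)=0$. Hence $G=m_0t^2/2$ for $\sigma=0$, and by differentiation $G=m_0t$ for $\sigma=1$.

Take $\lambda=Q/t$ with $Q\ge2$. Then
$$\sum_nm_ng_n(\Phi_\lambda y(t))_{2n}\ge ct^{2-\sigma},$$
with $c$ independent of $Q$. By (8) and Cauchy–Schwarz, the indices $|k|\le2V/\lambda$ contribute at most $C\lambda^{(a-5)/2}=C(t/Q)^{2-\sigma}$. We fix $Q$ so large that this is less than half the total.

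The indices $|k|>2Vt$ are negligible by (6). So Cauchy–Schwarz on the remaining range gives
$$\|1_{|k|>2V/\lambda}\Phi_\lambda y(t)\|\ge ct^{-1/2-\sigma}.$$
By (8), $\|1_{|k|>Vt/Q}\,y(t)\|^2\ge ct^{-a}$ for large $t$. This completes the proof of (3), and it gives the same lower bound for the mean.

### 4.7 Lower bound from long runs

**Lemma 5.** Suppose that $m_n$ is constant for $n\ge1$, the other masses being arbitrary. Then for some $\kappa>0$,
$$\liminf_{t\to\infty}\|1_{k>\kappa t}\,y(t)\|>0.$$

*Proof.* We use Cook's method. Let $D_0$ be the generator of the homogeneous chain. Take a packet $w\ne0$ whose Fourier transform is smooth and supported where the frequency is nonzero and the group velocity is positive. By non-stationary phase, $\|1_{k\le2\kappa t}e^{tD_0}w\|=O(t^{-\infty})$ for some $\kappa>0$.

The nonzero rows of $D-D_0$ have $k\le0$. Therefore
$$\xi(\tau)=\lim_{t\to\infty}e^{(\tau-t)D}e^{tD_0}w$$
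exists, solves $\dot\xi=D\xi$, and satisfies $\xi(t)-e^{tD_0}w\to0$. Its derivative corresponds in the same way to $D_0w\ne0$. So $\xi^{(\sigma)}$ is a nonzero solution whose energy escapes to the right.

Suppose its component at $k=0$ vanished identically. Its energy in $k<0$ would then be conserved, and hence zero. The equation of motion would force every component to vanish, which is impossible.

Thus for some $\tau$ we have $|(\xi(\tau),y(0))|=m_0|\xi_0^{(\sigma)}(\tau)|\ne0$. The product $(\xi(t+\tau),y(t))$ is constant in $t$, and $\xi(t+\tau)$ concentrates in $k>\kappa t$. ∎

Under $\mathbb P_0$, let $M_q'$ be the moment for the chain in which run $0$ is extended to $+\infty$. It does not depend on $\ell_i$ for $i\ge0$. On the event $\ell_0\ge2Vt$, finite speed gives $M_q=M_q'+O(t^{-\infty})$. Lemma 1(a,b), Lemma 5 and Fatou's lemma then give, for large $t$,
$$\mathbb E_0M_q(t)\ge ct^{-\beta}\,\mathbb E_0M_q'(t)-O(t^{-\infty})\ge ct^{q-\beta}.$$

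Under $\mathbb P_s$, the origin is at distance at least $2Vt$ from both ends of its run with probability at least $ct^{1-\beta}$. On that event we compare with the homogeneous chain, to which Lemma 5 applies in both directions. This gives $\mathbb E_sM_q(t)\ge ct^{q+1-\beta}$.

The proof of Theorem 2 is complete. ∎

## 5. Summary and discussion

Two mechanisms determine the spreading of energy in the MB chain. Sound waves with frequency below $t^{-1/b}$ travel freely and carry energy $t^{-a/b}$. They govern typical samples, and stronger correlation scatters them more. A run of length of order $t$ at the origin lets a finite fraction of the energy travel freely. Such runs are rare, but they can dominate the mean.

This explains the rise of $\delta$ from $1/2$ to $2$ observed in [1] and determines it exactly. The rise starts at $B=7/5$, inside the range $B<3/2$ where the power spectrum of the masses is still white at low frequency. For $5/3\le B<2$, the mean second moment grows superdiffusively while almost every sample spreads more slowly than any power of $t$.

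Our results concern exponents. Prefactors and logarithmic corrections are not determined. We have also not treated the participation ratio or the distribution of $\gamma_N$ studied in [1].

## Appendix A. Statistics of the runs

Let $x_0=1/2$ and $f(x_k)=x_{k-1}$ on the left branch. The increments of $x_k^{1-B}$ tend to a positive constant, so $x_k\asymp k^{-\beta}$. A run that starts in $I_k=[x_k,x_{k-1})$ has length $k$, and
$$|I_k|=2^{B-1}x_k^B\asymp k^{-1-\beta}.$$

By the symmetry $x\mapsto1-x$, successive run lengths form the itinerary of the map $U$ defined by $U=1-f^k$ on $I_k$. Each branch of $U$ maps onto $(0,1/2)$, up to endpoints, and is uniformly expanding. On $I_j$ we have $|f''|\,|I_j|\le Cj^{-2}$, which is summable. The standard distortion argument [16] therefore shows that $\phi=-\log|U'|$ satisfies
$$|\phi(x)-\phi(x')|\le C|U(x)-U(x')|$$
on each branch.

Thus $U$ is a full-branch Gibbs–Markov map. Such a map has an invariant density bounded above and below, and its itinerary is exponentially $\psi$-mixing [22]. A word of length $n$ has probability
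$$\asymp\exp\sum_{j<n}\phi(U^jx)\tag{17}$$
for any $x$ in its cylinder. These facts give Lemma 1(a) and (b). They also show that a uniform $X_0$ gives run lengths whose law is comparable to $\mathbb P_0$.

For (c), note that $\phi$ varies by $O(\theta^j)$ on a cylinder of length $j\ge1$. Extend the word by $1$'s. In (17), replace each term by its value at the point whose itinerary keeps the next $L$ symbols and then continues with $1$'s. The exponent changes by $O(rL\theta^L)$.

Each new term involves at most one free pair. So, given the non-free symbols, the new weight is a product over the pairs. When a pair takes the value $(k,l)$, the two terms that start at it are $\log|I_k|+O(1)$ and $\log|I_l|+O(1)$. A term that starts $j$ places earlier varies with $(k,l)$ by $O(\theta^j)$. The conditional weight is therefore $\asymp(kl)^{-1-\beta}$, and normalizing proves (c).

## Appendix B. Proof of the fluctuation bound (16)

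Put $Y_i=\min\{\ell_i,H\}$ and $W=\sum_{i=1}^KY_i^2$. Choose $p_0<b$ so close to $b$ that $H^{p_0}\ge K$. Then
$$K\,\mathbb E_0Y^2\le KH^{2-p_0}\,\mathbb E_0\ell^{p_0}\le CH^2.$$
By (1), $\|W\|_{L^p}\le C_pH^2$ for all $p\ge1$. On $\mathcal A_t$ we have $N\le H+W$, which disposes of the term $|s|^2N$.

Both sequences $F$ satisfy $|F_j|\le4$ and $|F_{j+1}-F_j|\le C|s|$. Let $G_i$ be the value of $F$ at the last site of run $i\le K$. Given the mass of run $0$, it depends only on $\ell_{i+1},\ell_{i+2},\dots$, because the phase in $F$ is measured from $N$.

Let $L=\lceil\log^2t\rceil$, and work on $\mathcal A_t$. In $\sum_{j\in I}d_jF_j$, discard run $0$, the incomplete runs at the ends of $I$, and the runs $i>K-L$. This costs $O(LH)$. On each remaining run $i$, replace $F_j$ by $G_{i+L}$. This costs at most
$$C|s|\sum_i\ell_i(\ell_i+\dots+\ell_{i+L})\le CL|s|W.$$
Since $d_j=\pm(m_+-m_-)/2$ alternates from run to run, what remains is a constant multiple of $\sum_i(-1)^iY_iG_{i+L}$, summed over an interval of $i$. This sum does not involve $\ell_0$, so we may estimate it under $\mathbb P_0$.

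Let $\mathcal F_i$ be generated by $(\ell_j)_{j\ge i}$ and the mass of run $0$. By Lemma 1(b),
$$Y_i=\mathbb E_0Y+\xi_i+O(\theta^L),\qquad\xi_i=Y_i-\mathbb E_0(Y_i\mid\mathcal F_{i+L}).$$

In the constant part we pair consecutive runs, which bounds it by $C(1+|s|W)$. The last part is at most $CK\theta^L=O(t^{-\infty})$.

Along each residue class modulo $L$, the terms $(-1)^i\xi_iG_{i+L}$ are martingale differences for decreasing $i$, and they are bounded by $CY_i$. By the Burkholder–Davis–Gundy inequality, the maximum of their sums over intervals has $L^p$ norm at most $C_p\|W^{1/2}\|_{L^p}\le C_pH$.

Adding the $L$ classes and the errors gives
$$\|1_{\mathcal A_t}Z\|_{L^p}\le C_p|s|L(H+|s|H^2).$$
Since $|s|H\le C$, this is (16).
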